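\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathfrak M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Sl}{\mathrm{Stab}_l}
\newcommand{\Sr}{\mathrm{Stab}_r}

\begin{document}

\title{dp-minimal product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the product of two subsets of a group lies in a dp-minimal set, then one of them is covered by finitely many cosets of a nilpotent subgroup. The subsets and the ambient theory are arbitrary, and the bounds depend only on the dp-minimal set.
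\end{abstract}

\maketitle

\begin{definition}
A type-definable set $D$ is {\em dp-minimal} if it carries no {\em pattern}, that is, if one cannot find formulas $\varphi,\psi$, tuples $u_i,v_j$ and elements $d_{ij}\in D$ (for $i,j<\omega$) such that $\varphi(d_{ij},u_k)$ holds just for $k=i$, and $\psi(d_{ij},v_k)$ holds just for $k=j$.

This amounts to the following \cite[Section 4.2]{Si15}: if $D$ is type-definable over $C$, if two sequences are mutually indiscernible over $C$, and if $d\in D$, then one of the sequences remains indiscernible over $Cd$.
\end{definition}

Simon observed that of two definable subgroups of a dp-minimal group one is virtually contained in the other, and deduced that such a group is abelian-by-(finite exponent) \cite[Proposition 4.31]{Si15}. It need not be virtually abelian \cite{Sim03a}, and Chernikov, Pillay and Simon asked whether it is virtually nilpotent \cite[Problem 5.9]{CPS14}. Stonestrom \cite{St23} proved this when there is a distal f-generic type, and Wagner \cite{Wa24} proved it in general. Stonestrom also treats type-definable subgroups of dependent groups, for which he announces the remaining case as joint work with Alouf and Wagner.

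In these results the dp-minimal set is itself a group. We shall remove this hypothesis. Let $D$ be a dp-minimal subset of a group $G$, in any theory. We find $c$ and $n$ such that {\em for arbitrary $X,Y\subseteq G$ with $XY\subseteq D$, one of $X$ and $Y$ is covered by $n$ cosets of a nilpotent subgroup of class at most $c$} (Theorem \ref{cover}). Wagner's theorem is the case $X=Y=D=G$. For type-definable $X$ and $Y$ we characterize when $XY$ is dp-minimal (Theorem \ref{structure}). Finally, if only a positive proportion of the products lies in $D$, then a positive proportion of one factor lies in a coset of a nilpotent subgroup, with a polynomial bound (Theorem \ref{density}). These are analogues, with dp-rank in place of cardinality, of the theorems of Hrushovski \cite{Hr12} and of Breuillard, Green and Tao \cite{BGT12} on approximate groups.

Our main tool is a stabilizer lemma for indiscernible sequences. The proof uses neither \cite{Wa24} nor f-generic types, but it does use two theorems of group theory. By the solution of the restricted Burnside problem \cite{Ze91}, the order of a finite group is bounded in terms of its exponent and its number of generators. By \cite{HK64}, an infinite locally finite group has an infinite abelian subgroup.

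We work in a monster model $\M$ of a complete theory $T$. We fix a definable group $G$ and a dp-minimal type-definable set $D\subseteq G$, and name their parameters. {\em Invariant} means invariant under the automorphisms fixing some small set. Recall that a $C$-invariant equivalence relation has unboundedly many classes if and only if there is a $C$-indiscernible sequence of inequivalent elements. If it has boundedly many, elements of the same type over a model containing $C$ are equivalent. A subgroup is {\em connected} if it is invariant and has no proper invariant subgroup of bounded index. We call $S\subseteq G$ {\em thin} if every finite subset of $S$ lies in $uDv$ for some $u,v\in G$.

\begin{remark}\label{thin}
If $S$ is thin and $C$-invariant, then $\tp(d/C)$ is dp-minimal for all $d\in S$. For every formula there is a finite bound on the size of the thin sets which it shatters. An indiscernible sequence $I$ without last term in a thin set has a limit type $\lim I$ over $\M$, consisting of the formulas which hold on a final segment of $I$.
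\end{remark}
\begin{proof}
By compactness a countable thin set lies in a single translate $uDv$, so it carries no pattern. If $\varphi(x,y)$ shatters arbitrarily large thin sets, then $\varphi(uxv,y)$, with parameter variables $u,v,y$, shatters an infinite subset of $D$. Indexing such a subset by $\omega^2$ gives a pattern. Finally, a formula which alternates infinitely often along an indiscernible sequence shatters it.
\end{proof}

Sequences are indexed by $\QQ$ unless we say otherwise. For $I=(a_i)$ in $G$ we write $I^{-1}I$ for the set of all $a_i^{-1}a_j$, and similarly $II^{-1}$. If $p=\lim I$, we put
$$\Sl(I)=\{g\in G:gp=p\}\quad\text{and}\quad\Sr(I)=\{g\in G:pg=p\}.$$
These subgroups are invariant over $I$. If $g\in\Sr(I)$ belongs to $C$ and $a\models p|C$, then $ag\models p|C$; similarly on the left.

\begin{lemma}\label{stab}
Let $I=(a_i)$ and $J=(b_j)$ be sequences in $G$, mutually indiscernible over $C$, such that $\tp(a_0b_0/C)$ is dp-minimal. Then $I^{-1}I\subseteq\Sl(J)$ or $JJ^{-1}\subseteq\Sr(I)$.
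\end{lemma}
\begin{proof}
Both sequences lie in translates of a dp-minimal set, so their limit types exist. Put $d=a_0b_0$. For rational $r>0$ the sequences $I_r=(a_i)_{|i|<r}$ and $J_r=(b_j)_{|j|<r}$ are mutually indiscernible over $C_r=C\cup\{a_i,b_i:|i|\ge r\}$, so one of them is indiscernible over $C_rd$. By symmetry we may assume that $I_r$ is, for arbitrarily small $r$.

Put $J^*=(b_j)_{j\ne0}$. Then the whole of $I$ is indiscernible over $CJ^*d$. Indeed, given a finite part of $J^*$, choose $r$ as above such that $C_r$ contains it. Any two increasing tuples of indices can be moved into $(-r,r)$ by a single order automorphism $\sigma$ of $\QQ$ fixing $0$. The map $a_i\mapsto a_{\sigma(i)}$ is elementary over $CJd$, so the corresponding tuples of $I$ have the same type over $Cd$ and the given part of $J^*$.

Fix $k\in\QQ$, and put $g=a_k^{-1}a_0$ and $I'=(a_{i+k})_{i\in\QQ}$. Since $gb_0=a_k^{-1}d$ and $b_0=a_0^{-1}d$, we obtain
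$$(I',gb_0)\equiv_{CJ^*}(I,b_0)\equiv_{CJ^*}(I',b_0).$$
As $I$ and $I'$ have the same terms, replacing $b_0$ by $gb_0$ does not change $\tp(J/CI)$. This is a property of $\tp(J/CI)$, and by indiscernibility it holds at every index. So we may make any finite number of such replacements in succession. It follows that $(b_0,gb_1,b_2,gb_3,\ldots)$ has the same type as $(b_0,b_1,b_2,b_3,\ldots)$, and hence has a limit type. This limit is both $\lim J$ and $g\lim J$. Thus $a_k^{-1}a_0\in\Sl(J)$ for all $k$.
\end{proof}

In particular we obtain connected components. For definable groups in dependent theories their existence is due to Gismatullin \cite{Gi11}.

\begin{lemma}\label{comp}
Let $H$ be a thin $C$-invariant subgroup of $G$.
\begin{enumerate}
\item If $I_1$ and $I_2$ are sequences in $H$, mutually indiscernible over $C$, then $I_s^{-1}I_s\subseteq\Sr(I_t)$ for $(s,t)=(1,2)$ or $(2,1)$.
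\item $H$ has a least invariant subgroup $H^\circ$ of bounded index. It is generated by the sets $I^{-1}I$, where $I$ is a $C$-indiscernible sequence in $H$, and it contains $\Sr(I)$ for every such $I$.
\item If $I$ is a $C$-indiscernible sequence in $G$ with $I^{-1}I\subseteq H$, then $I^{-1}I\subseteq H^\circ$.
\item For every $C$-indiscernible $I$ in $H$ there is $I'\equiv_CI$ with $I^{-1}I\subseteq\Sr(I')^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) apply Lemma \ref{stab} to $I_1$ and the termwise inverse of $I_2$. Now let $I$ be $C$-indiscernible in $H$. Apply (1) to two disjoint open segments of $I$, and move $I_s$ onto $I$ by an automorphism over $C$. This gives $I'\equiv_CI$ such that $I$ is indiscernible over $CI'$ and $I^{-1}I\subseteq\Sr(I')$.

Let $K\le H$ have bounded index and be invariant over a model $M\supseteq C$. Take $g\in\Sr(I)$ and $a\models(\lim I)|Mg$. Then $a\in H$ and $ag\equiv_Ma$, so $agK=aK$. Hence $\Sr(I)\le K$. The same holds for $I'$, so $I^{-1}I\subseteq K$. On the other hand, the group generated by all the sets $I^{-1}I$ is $C$-invariant, and it has bounded index in $H$, since every $C$-indiscernible sequence in $H$ lies in one of its left cosets. This proves (2).

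For (3) note that if $I=(a_i)$, then $(a_k^{-1}a_i)_{i>k}$ is a $C$-indiscernible sequence in $H$ for every $k$. Finally, (4) follows from (3) applied to $\Sr(I')\le H$ over $CI'$.
\end{proof}

Clearly $H^\circ$ is connected, contains every connected subgroup of $H$, and is normalized by $N_G(H)$. The next lemma adapts Simon's argument quoted above; see also \cite[Section 2]{St23}.

\begin{lemma}\label{chain}
\begin{enumerate}
\item If $H$ and $K$ are connected and $HK$ is thin, then $H\le K$ or $K\le H$.
\item There is $e\ge1$ such that $[a^e,b^e]=1$ whenever $a$ and $b$ lie in a common thin subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $H\cap K$ has unbounded index in both groups. Say they are $C$-invariant. There are sequences $(a_i)$ in $H$ and $(b_j)$ in $K$, mutually indiscernible over $C$, such that the cosets $a_iK$ are distinct and the cosets $Hb_j$ are distinct. Then $d=a_0b_0$ lies in $a_iK$ only for $i=0$, and in $Hb_j$ only for $j=0$. So neither sequence is indiscernible over $Cd$, contradicting Remark \ref{thin}.

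(2) Suppose $[a^i,b]\ne1$ and $[a,b^i]\ne1$ for $1\le i\le m$. For $0\le i,j,k\le m$ the element $a^ib^j$ lies in $a^kC_G(b)$ just for $k=i$, and in $C_G(a)b^k$ just for $k=j$. Translating these elements into $D$ gives a finite pattern for two fixed formulas. By compactness there is an $m$ for which this is impossible, and we take $e=m!$.
\end{proof}

\begin{proposition}\label{nil}
There is $c\ge1$, depending only on $e$, such that every thin connected subgroup $H$ of $G$ is nilpotent of class at most $c$. Moreover, $H/Z(H)$ has exponent dividing $e^5$. If $G$ has no infinite elementary abelian subgroup, we may take $c=1$.
\end{proposition}
\begin{proof}
The connected subgroups of $H$ form a chain, and $A=\langle h^e:h\in H\rangle$ is an invariant abelian normal subgroup. If $L\le K$ are invariant and normal in $H$, and $K/L$ is bounded, then $K/L$ is central in $H/L$, since $C_H(k/L)$ is invariant of bounded index for all $k\in K$. In particular $[A,H]\le A^\circ$.

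\begin{claim}\label{normal}
Every connected $K\le H$ is normal in $H$.
\end{claim}
\begin{proof}[Proof of Claim]
We have $K\le A^\circ$ or $A^\circ\le K$, and in either case $A$ normalizes $K$. So $K^{h^e}=K$ for all $h\in H$. As one of $K$ and $K^h$ contains the other, they are equal.
\end{proof}

Call $K/L$ a {\em jump} if $L<K$ are consecutive in the chain of connected subgroups of $H$. In that case $S^\circ\le L$ for every proper invariant subgroup $S$ of $K$.

\begin{claim}\label{abelian}
Every jump $K/L$ is abelian.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not, and let $L_1/L$ be the centre of $K/L$. Then $(A\cap K)L$ is a proper subgroup of $K$, so it is bounded modulo $L$, and hence contained in $L_1$. Thus $K/L_1$ has finite exponent. It is infinite, as $K$ is connected.

Consider $g,h\in K\setminus L_1$, and a small set $C$ containing them over which $K$ and $L$ are invariant. Since $C_K(g/L)$ has unbounded index in $K$, the class $g^K$ contains a $C$-indiscernible sequence whose terms are distinct modulo $L$. By Lemma \ref{comp} there is a $C$-indiscernible sequence $I$ in $g^K$ with $\Sr(I)\le K$ and $\Sr(I)^\circ\not\le L$. Hence $\Sr(I)=K$. Likewise there is a $C$-indiscernible $J=(b_j)$ in $h^K$ with $\Sr(J)=K$.

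Take $a\models(\lim I)|CJ$ and $b\models(\lim J)|Ca$, so $a\in g^K$ and $b\in h^K$. Then $ba\equiv_Cb$. Also $ab_j\equiv_Ca$ for all $j$, whence $ab\equiv_Ca$. As $ab$ and $ba$ are conjugate in $K$, so are $g$ and $h$.

We finish as in \cite{Re75}. The non-trivial elements of $K/L_1$ are all conjugate, so they have the same prime order $\ell$. If $\ell=2$ the group is abelian and has only two elements. If $\ell$ is odd, choose $x,y\in K/L_1$ with $x^y=x^{-1}\ne1$; then $x=x^{y^\ell}=x^{-1}$. Both cases are impossible.
\end{proof}

\begin{claim}\label{section}
Let $R$ be an invariant normal subgroup of $H$, and $F\le H$ a finitely generated subgroup with $F\not\le R$. There are invariant normal subgroups $R\le L_1\le K_1$ of $H$ with $F\le K_1$ and $F\not\le L_1$, such that $K_1/L_1$ is bounded, or $K_1=KR$ and $L_1=LR$ for some jump $K/L$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $L$ be the union of the connected $S\le H$ with $F\not\le SR$. It is invariant over $F$ and the parameters of $H$ and $R$. It is connected and contains $R^\circ$. As $F$ is finitely generated, it is not contained in $L_1=LR$. Let $K_1$ be the normal closure of $FL_1$ in $H$, and $K=K_1^\circ$. If $K=L$ then $K_1/L_1$ is bounded.

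Suppose $K>L$. For any connected $S$ with $L<S\le H$ we have $F\le SR$, so $K_1\le SR$. Since $S$ contains $R^\circ$, it has bounded index in $SR$, and therefore $K\le S$. So $K/L$ is a jump, and taking $S=K$ gives $K_1=KR$.
\end{proof}

As in \cite{Sim03b,St23}, we now pass through local nilpotency. First, $H/A$ is locally finite. Indeed, by \cite{Ze91} a finitely generated subgroup of $H/A$ has a least subgroup of finite index. This subgroup is perfect, and of the form $FA/A$ with $F$ finitely generated. If it were non-trivial, Claims \ref{abelian} and \ref{section} with $R=A$ would give it a non-trivial abelian quotient. Using \cite{HK64} and the connectedness of $H$ we conclude:
\begin{itemize}
\item[$(*)$] If $R$ is a proper invariant normal subgroup of $H$ containing $A$, then $H/R$ has a subgroup isomorphic to $(\ZZ/\ell\ZZ)^2$, for some prime $\ell$ dividing $e$.
\end{itemize}

\begin{claim}\label{central}
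$H$ centralizes every jump $K/L$.
\end{claim}
\begin{proof}[Proof of Claim]
Since $K\le A^\circ$ or $A^\circ\le L$, the group $A$ centralizes $K/L$. If $H$ does not, then $(*)$ gives a subgroup $E\cong(\ZZ/\ell\ZZ)^2$ of $H/C_H(K/L)$. It generates a commutative ring of endomorphisms of $K/L$. An element of this ring which is not surjective has bounded image, so it is zero, as $K$ is connected. Hence the ring is an integral domain. But it contains $\ell^2$ roots of $x^\ell-1$, a contradiction.
\end{proof}

\begin{claim}\label{exponent}
$H/Z(H)$ has exponent dividing $e^5$.
\end{claim}
\begin{proof}[Proof of Claim]
Write $A$ additively as an $H$-module, and put $V=A^\circ$. The images of $V$ under elements of $\ZZ[H]$ are connected, so they form a chain. For $h\in H$ the endomorphism $\nu_h=1+h+\cdots+h^{e-1}$ of $A$ satisfies $\nu_h(h-1)=0$ and $\nu_h^2=e\nu_h$, and it multiplies the fixed points of $h$ by $e$.

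We show that $H$ centralizes $e^3V$. This is clear if it centralizes $W=eV$. Otherwise $(*)$ gives $E\cong(\ZZ/\ell\ZZ)^2$ in $H/C_H(W)$. Let $E_0,\ldots,E_\ell$ be its subgroups of order $\ell$, and let $\sigma_i$ and $\sigma$ be the sums of the elements of $E_i$ and of $E$. Then $\ell=\sum_i\sigma_i-\sigma$ and $\sigma W\le\sigma_0W$, so $\ell W$ lies in the largest of the groups $\sigma_iW$, on which $E_i$ acts trivially. Thus some $h\in H$ centralizes $e^2V$ but not $eV$. If $(h-1)V\le\nu_hV$, then $h$ centralizes $(h-1)V$, and $e(h-1)V=\nu_h(h-1)V=0$, contrary to the choice of $h$. So $\nu_hV\le(h-1)V$. Hence $e\nu_hV=\nu_h^2V=0$, and $e^3V=\nu_he^2V=0$.

Now let $a\in A$ and $h\in H$ be arbitrary. Then $v=(h-1)a\in V$, so $h$ fixes $e^3v$, and $e^4v=\nu_he^3v=0$. Therefore $e^4A\le Z(H)$.
\end{proof}

It follows that $\bar H=H/Z(H)$ is locally finite. By Claims \ref{section} and \ref{central} with $R=Z(H)$, no non-trivial finite $\bar F\le\bar H$ is contained in $[\bar F,\bar H]$. So the finite subgroups of $\bar H$ are nilpotent. By \cite{Ze91} and Claim \ref{exponent} there is $c\ge1$, depending only on $e$, such that every two-generator subgroup of $H$ is nilpotent of class at most $c$.

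To pass from two generators to all of $H$ we adapt an idea of Stonestrom \cite[Section 3.2]{St23}. Let $F$ be a finite subset of $H$, and $K$ its normal closure in $H$. It suffices to show that $K$ has class at most $c$. Say $H$ is $C$-invariant. By Lemma \ref{comp} it is generated by the groups $\Sr(I)^\circ$, for $C$-indiscernible $I$ in $H$. These form a chain, so $F\subseteq\Sr(I)$ for one such $I$. Put $C'=CIF$, and let $J_1$ and $J_2$ be two disjoint open segments of a Morley sequence in $\lim I$ over $C'$. Multiplying some terms of this sequence on the right by $g\in F$ gives another Morley sequence over $C'$. Doing so at alternate terms, as in Lemma \ref{stab}, we see that $F\subseteq\Sr(J_t)$ for $t=1,2$.

Put $K_0=1$ and $K_{i+1}=\{u\in H:[u,K]\subseteq K_i\}$. These are $C'$-invariant normal subgroups of $H$. Let $\Gamma=\langle a,b\rangle$, where $a$ is a term of $J_1$ and $b$ a term of $J_2$. We show inductively that $Z_i(\Gamma)\le K_i$. If $u\in Z_{i+1}(\Gamma)$, then the $C'u$-invariant group $S=C_H(u/K_i)$ contains $a$ and $b$. Since $\tp(u/C')$ is dp-minimal, some $J_t$ is indiscernible over $C'u$, and so lies in $S$. By Lemma \ref{comp}(2) we get $F\subseteq S^\circ$. Then $K\le S^\circ$ by Claim \ref{normal}, so $u\in K_{i+1}$.

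In particular $a\in K_c$, so $J_1$ lies in $K_c$, and Lemma \ref{comp}(2) gives $F\subseteq K_c$. Thus $K\le K_c$, and $K$ has class at most $c$.

Finally, if $H$ is not abelian, choose $u\in Z_2(H)\setminus Z(H)$. The image of the homomorphism $x\mapsto[u,x]$ is abelian of finite exponent, and it is infinite since $H$ is connected. So it has an infinite elementary abelian subgroup.
\end{proof}

We fix this $c$, with $c=1$ if $G$ has no infinite elementary abelian subgroup. In order to treat arbitrary subsets we shall add predicates for them, which may destroy the dp-minimality of $D$. So let $\M^+$ be a monster model of some expansion of $T$, chosen such that its reduct $\M$ is a monster model of $T$ (a large special model will do). Indiscernibility, limit types and connectedness refer to $\M$ unless we mention $\M^+$.

\begin{proposition}\label{bounded}
Let $X,Y\subseteq G$ be non-empty and $\emptyset$-type-definable in $\M^+$, with $XY\subseteq D$. Let $\mathfrak N$ be the set of connected subgroups contained in $\Sr(I)\cap\Sl(J)$ for some indiscernible sequences $I$ in $X$ and $J$ in $Y$. Then $\mathfrak N$ is a chain, and its union $N$ is nilpotent of class at most $c$ and $\emptyset$-invariant in $\M^+$. Moreover, $X$ meets only boundedly many left cosets of $N$, or $Y$ meets only boundedly many right cosets of $N$.
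\end{proposition}
\begin{proof}
The sets $X$ and $Y$ are thin, so the limit types exist. Let $I=(a_i)$ and $J=(b_j)$ be indiscernible sequences in $X$ and $Y$. We check that $\Sr(I)\Sl(J)$ is thin. Given finite $F\subseteq\Sr(I)$ and $F'\subseteq\Sl(J)$, put $C=F\cup F'\cup J$, and take $a\models(\lim I)|C$ and $b\models(\lim J)|Ca$. Let $h\in F$ and $k\in F'$. As all $a_ib_j$ lie in $D$ and $ah\models(\lim I)|C$, we have $ahb_j\in D$ for all $j$. As $kb\models(\lim J)|Ca$, we get $ahkb\in D$. So $FF'\subseteq a^{-1}Db^{-1}$.

Therefore $HK$ is thin for all $H,K\in\mathfrak N$. By Lemma \ref{chain} the set $\mathfrak N$ is a chain, and by Proposition \ref{nil} its union has class at most $c$. The automorphisms of $\M^+$ permute $\mathfrak N$, so they preserve $N$.

Suppose the last assertion fails. Then there are sequences $I=(a_i)$ in $X$ and $J=(b_j)$ in $Y$, mutually indiscernible in $\M^+$, such that the cosets $a_iN$ are distinct and the cosets $Nb_j$ are distinct. We apply Lemma \ref{stab} in $\M$. Passing to the opposite group if necessary, we may assume that $I^{-1}I$ is contained in $K=\Sl(J)$, and hence in $K^\circ$ by Lemma \ref{comp}(3).

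Put $I_1=(a_i)_{0<i<1}$ and $I_2=(a_i)_{i>1}$. The sequences $a_0^{-1}I_1$ and $a_0^{-1}I_2$ lie in $K$ and are mutually indiscernible over $J$. Left translation does not change right stabilizers, so Lemma \ref{comp}(1) gives $s\ne t$ such that $I_s^{-1}I_s$ is contained in $H=\Sr(I_t)$. It is contained in $H^\circ$, as $I_s$ is indiscernible over $I_t$. Since $H^\circ K^\circ$ is thin, $H^\circ\cap K^\circ$ equals $H^\circ$ or $K^\circ$, so it belongs to $\mathfrak N$. Thus $I_s^{-1}I_s\subseteq N$, contrary to the choice of $I$.
\end{proof}

We also need definable envelopes. The construction by double centralizers is standard (compare \cite{dA13} and \cite[Section 3.1]{St23}), and the bound comes from the argument of Baldwin and Saxl \cite{BS76}.

\begin{lemma}\label{env}
To every $S\subseteq G$ one can associate a nilpotent subgroup $E(S)$ of class at most $c$, definable in $(G,\cdot,S)$, which contains $S$ whenever $\langle S\rangle$ is nilpotent of class at most $c$. Moreover, there is $m$ such that every finite thin $S$ has a subset $S_0$ of size at most $m$ with $E(S')=E(S)$ whenever $S_0\subseteq S'\subseteq S$.
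\end{lemma}
\begin{proof}
Put $G_0=G$ and $E_0=1$. Let $G_{i+1}/E_i$ be the double centralizer of the image of $S$ in $G_i/E_i$, and let $E_{i+1}/E_i$ be the centre of $G_{i+1}/E_i$. Then $E_0\le\cdots\le E_c\le G_c\le\cdots\le G_0$ and $[E_{i+1},G_{i+1}]\le E_i$, so $E(S)=E_c$ has class at most $c$. Inductively $Z_i(\langle S\rangle)\le E_i$, since modulo $E_i$ an element of $Z_{i+1}(\langle S\rangle)$ lies both in the centralizer and in the double centralizer of $S$. This proves the first assertion.

Now let $S$ be finite and thin. For $i<c$ choose a minimal $S^i\subseteq S$ whose image in $G_i/E_i$ has the same centralizer as that of $S$, and let $S_0$ be the union of the $S^i$. Any set between $S_0$ and $S$ gives rise to the same groups $G_i$ and $E_i$. It remains to bound $|S^i|$, by induction on $i$. Given bounds for the earlier sets, $E_i$ is defined by an instance of a fixed formula. By minimality, for every $s\in S^i$ there is $y_s\in G_i$ which commutes modulo $E_i$ with all elements of $S^i$ except $s$. Products of distinct $y_s$ then show that the formula $[x,y]\in E_i$ shatters $S^i$, and Remark \ref{thin} applies.
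\end{proof}

\begin{theorem}\label{cover}
Let $D$ be a dp-minimal type-definable subset of a definable group $G$, in an arbitrary theory. There are $c,n<\omega$ with the following property. For any subsets $X,Y\subseteq G$ with $XY\subseteq D$ there is a nilpotent subgroup $N\le G$ of class at most $c$ such that $X$ is covered by $n$ left cosets of $N$, or $Y$ is covered by $n$ right cosets of $N$.

If $X$ and $Y$ are definable, $N$ can be chosen definable. If $G$ has no infinite elementary abelian subgroup in the monster model, we may take $c=1$.
\end{theorem}
\begin{proof}
Let $T^+$ be $T$ together with axioms saying that two new predicates $X$ and $Y$ are non-empty subsets of $G$ with $XY\subseteq D$. Consider a monster model $\M^+$ of a completion of $T^+$, and a small $M\prec\M^+$. Let $N$ be given by Proposition \ref{bounded}, and suppose that $X$ meets boundedly many left cosets of $N$; the other case is symmetric. If $a_i,a_i'\in X$ have the same type over $M$ in $\M^+$ for each $i\le c$, then all $a_i^{-1}a_i'$ lie in $N$, so
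$$[a_0^{-1}a_0',\ldots,a_c^{-1}a_c']=1.$$
By compactness there is a partition of $X$ into finitely many sets $X_1,\ldots,X_k$, definable in $\M^+$, such that this equation holds as soon as each $a_i'$ lies in the same part as $a_i$. Hence $S=\bigcup_jX_j^{-1}X_j$ generates a nilpotent group of class at most $c$, and $k$ left cosets of $E(S)$ cover $X$.

So for every completion of $T^+$ there are a formula $\theta(x,y)$ and a number $k$ such that the completion contains the following sentence: some instance of $\theta$ defines a nilpotent subgroup of class at most $c$, of which $k$ left cosets cover $X$ or $k$ right cosets cover $Y$. By compactness $T^+$ implies a finite disjunction of these sentences. Let $n$ be the largest $k$ which occurs in it. For any non-empty $X,Y\subseteq G$ with $XY\subseteq D$, the structure $(\M,X,Y)$ is a model of $T^+$, so it defines a subgroup as required. If $X$ or $Y$ is empty there is nothing to prove.
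\end{proof}

For type-definable sets the subgroup can be taken dp-minimal, and there is a converse.

\begin{theorem}\label{structure}
Let $X$ and $Y$ be non-empty type-definable subsets of a definable group. Then $XY$ is dp-minimal if and only if there is a connected nilpotent type-definable subgroup $N$ satisfying one of the following:
\begin{enumerate}
\item $N\subseteq X^{-1}X$, boundedly many left cosets of $N$ cover $X$, and $NY$ is dp-minimal;
\item $N\subseteq YY^{-1}$, boundedly many right cosets of $N$ cover $Y$, and $XN$ is dp-minimal.
\end{enumerate}
\end{theorem}
\begin{proof}
In either case $XY$ is covered by boundedly many translates of a dp-minimal set. Over their parameters every element of $XY$ has a dp-minimal type, so $XY$ is dp-minimal.

Conversely, suppose $D=XY$ is dp-minimal. Name a small model $M$ over which $X$ and $Y$ are type-definable, and apply Proposition \ref{bounded} with $\M^+=\M$. The resulting group $N$ is invariant and a union of connected groups, so it is connected. By symmetry assume that $X$ meets boundedly many left cosets of $N$. Then $N$ contains the type-definable set
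$$\Theta=\{a^{-1}a':a,a'\in X,\ a\equiv_Ma'\}.$$
A finite $F\subseteq N$ lies in $\Sr(I)$ for some indiscernible $I$ in $X$. If $a\models(\lim I)|MF$, then $a\in X$ and $ag\equiv_Ma$ for all $g\in F$. Hence $F\subseteq\Theta$ and $FY\subseteq a^{-1}D$. So $N=\Theta$, and the type-definable set $NY$ is thin, whence dp-minimal.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Any subsemigroup of $G$ contained in $D$ generates a group with a nilpotent subgroup of class at most $c$ and index at most $n$. In particular, a dp-minimal type-definable subgroup of $G$ is virtually nilpotent.
\item For type-definable $X\subseteq G$, the set $XX^{-1}$ is dp-minimal if and only if $X$ is covered by boundedly many left cosets of a dp-minimal nilpotent type-definable subgroup.
\item Let $X\subseteq G$ be a dp-minimal definable approximate subgroup, so $1\in X=X^{-1}$ and finitely many left translates of $X$ cover $X^2$. Then $X^2$ contains a nilpotent type-definable subgroup which is normal and of bounded index in $\langle X\rangle$.
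\end{enumerate}
\end{corollary}
\begin{proof}
(1) Apply Theorem \ref{cover} with $X=Y$ the semigroup, and say $X$ meets at most $n$ left cosets of $N$. Left multiplication by an element of $X$ maps this finite set of cosets injectively into itself. So the set is an orbit of $\langle X\rangle$, and it contains the coset $N$.

(2) For one direction take $Y=X^{-1}$ in Theorem \ref{structure}. For the other, note that $XX^{-1}$ is covered by boundedly many two-sided translates of the subgroup.

(3) The set $X^2$ is dp-minimal, so Theorem \ref{structure} gives a connected nilpotent type-definable $N\subseteq X^2$ of which boundedly many left cosets cover $X$. Each $X^k$ is covered by finitely many left translates of $X$, so $N$ has bounded index in $\langle X\rangle$. By connectedness $N\le N^g$ for all $g\in\langle X\rangle$.
\end{proof}

It is not even necessary that all products lie in $D$. The following statement, of Balog--Szemer\'edi type, applies in particular to the normalized counting measures on two finite sets.

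\begin{theorem}\label{density}
Let $G$, $D$ and $c$ be as above. There is $k<\omega$ with the following property. Let $\mu$ and $\nu$ be finitely supported probability measures on $G$ such that
$$(\mu\times\nu)\{(x,y):xy\in D\}\ge\varepsilon>0.$$
Then there are a definable nilpotent subgroup $N$ of class at most $c$ and an element $g\in G$ with $\mu(gN)\ge\varepsilon^k/k$ or $\nu(Ng)\ge\varepsilon^k/k$.
\end{theorem}
\begin{proof}
Take $n$ from Theorem \ref{cover} and $m$ from Lemma \ref{env}, and put $t=n(m+2)$. Choose $x_1,\ldots,x_t$ according to $\mu$ and $y_1,\ldots,y_t$ according to $\nu$, all independently. By two applications of Jensen's inequality, all products $x_iy_j$ lie in $D$ with probability at least $\varepsilon^{t^2}$. In this event Theorem \ref{cover} applies to the two samples. By symmetry we may assume that with probability at least $\varepsilon^{t^2}/2$ all products lie in $D$ and, for some $m+2$ indices $i$, the $x_i$ lie in one left coset of a nilpotent subgroup of class at most $c$.

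Let $i_0$ be one of these indices, and let $S$ consist of the $x_{i_0}^{-1}x_i$ for the other $m+1$. Then $S\subseteq x_{i_0}^{-1}Dy_1^{-1}$ is thin, and $S\subseteq E(S)$. By Lemma \ref{env} we can number the other indices $i_1,\ldots,i_{m+1}$ so that
$$x_{i_{m+1}}\in x_{i_0}\,E(\{x_{i_0}^{-1}x_{i_1},\ldots,x_{i_0}^{-1}x_{i_m}\}).$$
For some fixed choice of distinct indices, this relation therefore holds with probability at least $\delta=\varepsilon^{t^2}/(2t^{m+2})$. Since $x_{i_{m+1}}$ is independent of $x_{i_0},\ldots,x_{i_m}$, for some values of the latter the coset on the right has $\mu$-measure at least $\delta$. So $k=2t^{m+2}$ will do.
\end{proof}

\begin{remark}
Theorem \ref{cover} fails in dp-rank $2$, as is shown by the affine group of an algebraically closed field. Its conclusion cannot be required of both factors: take $X=\{1\}$, and for $Y=D$ an irreducible curve through $1$ which generates $\mathrm{SL}_2$.

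Nor can $c$ be chosen independently of $D$, as a variant of Simonetta's example \cite{Sim03a} shows. Let $\mathcal O$ be the valuation ring of an algebraically closed valued field of characteristic $p$, and $t\in\mathcal O$ a non-zero non-unit. The field is dp-minimal, and hence so is $R=\mathcal O/t^p\mathcal O$. For $x\in R$ put $u(x)=\sum_{i<p}(tx^p)^i/i!$. Then $u(x)^p=1$, so $u(x+u(x)y)=u(x+y)=u(x)u(y)$. Thus the affine maps $f_x:z\mapsto u(x)z+x$ form a dp-minimal group. Any subgroup of finite index contains $f_x$ and $f_y$ such that the residues of $x$ and $y$ are linearly independent over $\mathbb F_p$. The commutator $[f_x,f_y,f_x,\ldots,f_x]$ of length $p$ is then the translation by a unit multiple of $t^{p-1}$, so the subgroup has class at least $p$.

We have not determined the best value of $c$ for a given $D$, and our $n$, which comes from compactness, is not effective.
\end{remark}

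\end{document}
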